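\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A short greedy proof of the $3\Delta$ bound for the\\ strong chromatic index of chordless graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The strong chromatic index $\chi'_s(G)$ of a graph $G$ is the least number of induced matchings into which its edges can be partitioned. A graph is \emph{chordless} if all of its cycles are induced. Basavaraju and Francis [Strong chromatic index of chordless graphs, arXiv:1305.2009] proved that $\chi'_s(G)\leq 3\Delta$ for chordless graphs of maximum degree $\Delta$, by combining a theorem on the chromatic index of these graphs with a structural study of contracted matchings. We give a short proof that needs neither ingredient: the edges can be coloured greedily, and the only result used is Menger's Theorem. The same argument gives the bound $3\Delta-1$ for $\Delta\geq 1$, and applies to list colouring.
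\end{abstract}

\section{Introduction}

A matching in a graph $G$ is \emph{induced} if no edge of $G$ joins endpoints of two different edges of the matching. An edge colouring is \emph{strong} if each colour class is an induced matching, and the \emph{strong chromatic index} $\chi'_s(G)$ is the least number of colours in such a colouring. The notion goes back to Fouquet and Jolivet~\cite{FJ}. For general graphs of maximum degree $\Delta$, the number of colours needed can be quadratic in $\Delta$; Molloy and Reed~\cite{MR} proved that $1.998\Delta^2$ colours suffice when $\Delta$ is large.

Sparse graphs need far fewer colours. Faudree, Gy\'arf\'as, Schelp and Tuza~\cite{FGST} asked for a bound linear in $\Delta$ when every cycle length is divisible by four. Such graphs are \emph{chordless}, meaning that all their cycles are induced. For chordless graphs, Chang and Narayanan~\cite{CN} stated the bound $8\Delta-6$, and D\k{e}bski, Grytczuk and \'Sleszy\'nska-Nowak~\cite{DGS} stated the bound $4\Delta-3$, to be obtained greedily. Wang~\cite{Wang} objected to the use of a structural lemma in both arguments, and gave the greedy bound $4\Delta-3$ for minimally 2-connected graphs.

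Basavaraju and Francis~\cite{BF} proved the bound $3\Delta$ for all chordless graphs. Their proof has two stages. For $\Delta\geq 3$, the edges are first split into $\Delta$ matchings by a theorem of Machado, de Figueiredo and Trotignon~\cite{MFT}, which rests on a decomposition theorem and on list edge colouring. Each matching is then split into three induced matchings. This requires showing that the graph obtained by contracting the matching is 2-degenerate, which is done by sorting its edges into two types and running an induction over its leafblocks. We give a direct proof of their theorem, with a slightly stronger conclusion.

\begin{theorem}\label{thm:main}
Every chordless graph $G$ of maximum degree $\Delta$ satisfies $\chi'_s(G)\leq 3\Delta$. In fact, if $\Delta\geq 1$ and each edge has a list of $3\Delta-1$ colours, then $G$ has a strong edge colouring from these lists; in particular, $\chi'_s(G)\leq 3\Delta-1$.
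\end{theorem}

We show that every nonempty set $F$ of edges contains an edge that can be coloured last. This edge is found in a smallest part of $G$ that contains an edge of $F$ and is cut off from the rest, in a suitable sense, by at most two vertices.

Several of the ideas have earlier sources. Greedy strong edge colouring is the method of~\cite{DGS,Wang}. Cames van Batenburg, de Joannis de Verclos, Kang and Pirot~\cite{CJKP} work with an arbitrary set of edges, with conflicts measured in the whole graph, to prove a $3\Delta$ bound for $K_4$-minor-free multigraphs. Applying Menger's Theorem after deleting an edge is standard for chordless graphs, and occurs in both~\cite{BF} and~\cite{MFT}. Taking a smallest side of a 2-cutset, with a marker standing for the other side, is a device used in~\cite{MFT}. What we add is the choice of this side relative to $F$, and the count that follows from it.

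\section{Preliminaries}

Graphs are finite and simple. We write $N(v)$ for the set of neighbours of a vertex $v$ of $G$, and $N[v]=N(v)\cup\{v\}$. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ that have a neighbour in $X$. Neighbourhoods are always taken in $G$. An edge is \emph{inside} $X$ if both its endpoints are in $X$, and it \emph{leaves} $X$ if exactly one of them is. For $F\subseteq E(G)$, let $F(X)$ be the set of edges of $F$ with at least one endpoint in $X$, and let $F(v)=F(\{v\})$.

We need the case of two paths in Menger's Theorem (see~\cite{Diestel}).

\begin{proposition}\label{pro:menger}
If two distinct nonadjacent vertices $a,b$ of a graph $H$ lie on no common cycle, then there is a set $Z\subseteq V(H)\setminus\{a,b\}$ with $|Z|\leq 1$ such that $H-Z$ has no path from $a$ to $b$.
\end{proposition}

An edge $uv$ \emph{sees} every edge that has an endpoint in $N[u]\cup N[v]$, including itself. This relation is symmetric, and a colouring is strong exactly when distinct edges that see each other have different colours. The usual greedy argument takes the following form.

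\begin{lemma}\label{lem:greedy}
Suppose that every nonempty $F\subseteq E(G)$ contains an edge that sees at most $k$ edges of $F$. Then $G$ has a strong edge colouring from any lists of size $k$.
\end{lemma}
\begin{proof}
Starting with $F=E(G)$, repeatedly remove such an edge from $F$, keeping $G$ fixed. Colour the edges in the reverse order of removal. At its turn, each edge sees at most $k-1$ coloured edges, so its list has a colour that is on none of them.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Throughout this section, $G$ is a chordless graph of maximum degree $\Delta$.

\medskip

\noindent\textbf{Pockets: }
Call $X\subseteq V(G)$ a \emph{pocket} if either $|N(X)|\leq 1$, or $N(X)$ consists of two vertices that are joined by a path in $G-X$. For example, $V(G)$ and $\emptyset$ are pockets.

\begin{lemma}\label{lem:pocket}
Let $X$ be a pocket and let $e$ be an edge with at least one endpoint in $X$. Then we can write $e=ab$ and find a set $A\subseteq X$ with $a\in A$, $b\notin A$, and a vertex $z\notin A$, such that
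\begin{enumerate}
\itemsep 0in
\item[(i)] every edge other than $e$ that leaves $A$ is incident with $z$, and
\item[(ii)] $A\setminus\{a\}$ is a pocket.
\end{enumerate}
\end{lemma}
\begin{proof}
Form $H$ from the induced subgraph $G[X\cup N(X)]$ by making $N(X)$ a clique. This adds at most one edge. In any path or cycle of $H$, the added edge can be replaced by a path of $G-X$ with the same ends, whose inner vertices are necessarily outside $H$. Hence no cycle of $H-e$ contains both endpoints of $e$, since it would give a cycle of $G$ with the chord $e$.

Let $Z$ be a smallest set of vertices, other than the endpoints of $e$, that separates these endpoints in $H-e$. By Proposition~\ref{pro:menger}, $|Z|\leq 1$. As $N(X)$ is a clique in $H-e$, it meets at most one component of $(H-e)-Z$. So we can write $e=ab$ in such a way that the vertex set $A$ of the component containing $a$ is disjoint from $N(X)$. Then $A\subseteq X$ and $b\notin A$. Vertices of $X$ have the same incident edges in $G$ as in $H$, so every edge of $G$ other than $e$ that leaves $A$ ends in $Z$. In particular,
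\[
N(A\setminus\{a\})\subseteq\{a\}\cup Z.
\]

If $Z=\emptyset$, then (i) and (ii) hold with $z=b$. Otherwise let $Z=\{z\}$, so that (i) holds. By the choice of $Z$, there is a path from $b$ to $a$ in $H-e$, and it must reach $z$ before it enters $A$. The edge $ab$, followed by this path as far as $z$, is a path from $a$ to $z$ that avoids $A\setminus\{a\}$. Replacing the added edge, if it is used, gives such a path in $G$. This proves (ii).
\end{proof}

\noindent\textbf{Light endpoints: }
Fix a set $F\subseteq E(G)$. We call $a$ a \emph{light endpoint} of an edge $ab\in E(G)$ if there is a vertex $z\neq a$ such that
\[
F(N[a]\setminus\{b\})\subseteq F(z)\cup\{ab\}.
\]
In that case the only possible edges of $F$ at $a$ are $az$ and $ab$, and we have
\begin{equation}\label{eq:light}
|F(N[a]\setminus\{b\})|\leq\Delta+1\qquad\text{and}\qquad |F(a)|\leq 2.
\end{equation}

\begin{lemma}\label{lem:light}
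Let $ab\in F$. If every edge of $G$ incident with $a$ or $b$ has a light endpoint, then $ab$ sees at most $3\Delta-1$ edges of $F$.
\end{lemma}
\begin{proof}
By symmetry, let $a$ be a light endpoint of $ab$, and put $S=F(N[a]\setminus\{b\})$. Every edge of $F\setminus S$ seen by $ab$ lies in $F(c)$ for some $c\in N(b)\setminus\{a\}$. If each such $c$ is a light endpoint of $bc$, then by~\eqref{eq:light}, $ab$ sees at most $(\Delta+1)+2(\Delta-1)=3\Delta-1$ edges of $F$.

Otherwise $b$ is a light endpoint of some edge $bc$ with $c\neq a$. Then $\Delta\geq 2$, and $F(N[b]\setminus\{c\})\subseteq F(z)\cup\{bc\}$ for some $z\neq b$. The left side contains $ab$, which forces $z=a$. Thus $F(N[b])\subseteq F(a)\cup F(c)\subseteq S\cup F(c)$, and $ab$ sees at most $|S|+|F(c)|\leq 2\Delta+1\leq 3\Delta-1$ edges of $F$.
\end{proof}

\begin{theorem}\label{thm:degenerate}
Every nonempty set $F$ of edges of a chordless graph $G$ of maximum degree $\Delta$ contains an edge that sees at most $3\Delta-1$ edges of $F$.
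\end{theorem}
\begin{proof}
Let $X$ be a smallest pocket with an edge of $F$ inside it; one exists because $V(G)$ is a pocket. If every edge of $G$ with an endpoint in $X$ has a light endpoint, then Lemma~\ref{lem:light} applies to any edge of $F$ inside $X$, and we are done. So let $e$ be an edge that has an endpoint in $X$ but no light endpoint, and take $a,b,A,z$ from Lemma~\ref{lem:pocket}.

Some edge $f\in F$ is inside $A$. Indeed, otherwise (i) would give
\[
F(N[a]\setminus\{b\})\subseteq F(A\cup\{z\})\subseteq F(z)\cup\{ab\},
\]
making $a$ a light endpoint of $e$. On the other hand, no edge of $F$ is inside $A\setminus\{a\}$, which by (ii) is a pocket smaller than $X$. Together with (i), this shows that every edge of $F(A)$ is incident with $a$ or $z$. Since $N(A)\subseteq\{b,z\}$, every edge of $F$ seen by $f$ is therefore incident with $a$, $b$ or $z$. As $a$ and $b$ are adjacent, $G$ has at most $3\Delta-1$ such edges.
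\end{proof}

If $\Delta=0$, there are no edges to colour. If $\Delta\geq 1$, Theorem~\ref{thm:degenerate} allows us to apply Lemma~\ref{lem:greedy} with $k=3\Delta-1$. The proof of Theorem~\ref{thm:main} is complete.

\bigskip

\noindent\textbf{Tightness: }
As noted in~\cite{BF}, the 5-cycle needs $3\Delta-1$ colours, and for each $\Delta\geq 2$ there is a chordless graph that needs $3\Delta-2$: attach $\Delta-2$ pendant edges to a vertex of degree two in $K_{2,\Delta}$, and all $3\Delta-2$ edges see each other. The bound in Theorem~\ref{thm:degenerate} is attained for every $\Delta\geq 2$. To see this, subdivide every edge of $K_{\Delta+1}$ once and let $F$ be the whole edge set of the resulting chordless graph. An edge $uv$, where $u$ is an original vertex, sees the $2\Delta$ edges incident with $N(u)$ and $\Delta-1$ further edges at the other neighbour of $v$.

\section{Conclusion}

Deleting a chord of a cycle preserves 2-connectivity, so minimally 2-connected graphs are chordless (see Dirac~\cite{Dirac}). The corresponding corollary in~\cite{BF} thus also has a list version.

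\begin{corollary}
A minimally 2-connected graph of maximum degree $\Delta$ has a strong edge colouring from any lists of size $3\Delta-1$.
\end{corollary}

Our argument bypasses the structural theorem of~\cite{BF} on contracted matchings and does not reprove it. It shows that, for each $\Delta\geq 3$, the largest strong chromatic index of a chordless graph of maximum degree $\Delta$ is either $3\Delta-2$ or $3\Delta-1$. Basavaraju and Francis remarked that they knew no example reaching the larger value, and the subdivided complete graphs show that Lemma~\ref{lem:greedy} alone cannot exclude one.

\medskip

\noindent\textbf{Question. }
Does every chordless graph $G$ of maximum degree $\Delta\geq 3$ satisfy $\chi'_s(G)\leq 3\Delta-2$?

\end{document}
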